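\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,width={15cm},left=3cm,bottom=2.5cm,top=2.5cm,includeheadfoot]{geometry}

\newcommand{\R}{{\mathbb R}}
\newcommand{\SN}{{\mathbb S}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{{\mathcal D}^{1,2}}
\newcommand{\zero}{{\mathbf 0}}
\newcommand{\eone}{{\mathbf e}_1}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newenvironment{pf}{\noindent{\sc Proof}.\enspace}{\hfill\qed\medskip}
\newenvironment{pfn}[1]{\noindent{\bf Proof of {#1}.\enspace}}{\hfill\qed\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}

\begin{document}

\title[Dumbbell eigenfunctions and the Poisson kernel]{Dumbbell eigenfunctions and the Poisson kernel: a short proof of a theorem of Felli and Terracini}
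\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let two half-spaces of $\R^N$ be joined by a shrinking tube, and let a weighted Dirichlet eigenfunction concentrate in one of them. Felli and Terracini proved that, in the nondegenerate case, its normalized limit in the other half-space has a pole of order $N-1$ at the junction. We give a short proof, with no monotonicity formula and no analysis of the decay along the tube. One energy estimate shows that the negative part of the trace on the junction has negligible relative mass. Hence the normalized trace tends to a Dirac mass, and the eigenfunction to a Poisson kernel. The argument gives convergence of the whole family, allows a weight that does not vanish near the junctions, and yields positivity in the entire tube and in fixed neighborhoods of its ends.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}\label{sec:intro}

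This note deals with Dirichlet eigenfunctions on two half-spaces joined by a tube whose width tends to zero. If an eigenfunction concentrates in the right half-space, its restriction to the left one becomes very small, and one asks what shape it takes after normalization. Felli and Terracini \cite[Theorem 1.2]{FT} answered this question when the limit eigenfunction has a simple zero at the right junction: every limit profile behaves like a negative multiple of $x_1/|x|^N$ near the left junction. Our aim is to give a much shorter proof of their theorem.

The convergence of Dirichlet spectra under such perturbations is classical, see \cite{daners}, and sharp rates for the eigenvalues were found in \cite{AFT2,FO,AO}. Nodal sets of low eigenfunctions on dumbbells are studied in \cite{MS}. The proof in \cite{FT} follows an Almgren frequency function from one half-space to the other, with the help of barriers and of a blow-up analysis at each end of the tube. Building on that proof, Abatangelo, Felli and Terracini \cite{AFT} showed that the limit profile is unique and computed the exact size of the normalization, for a circular tube and a weight vanishing around the tube and both junctions.

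The approach taken here is to regard the eigenfunction on the left as the solution of a Dirichlet problem whose datum is its own trace on the junction. Let $m_\e$ be the $L^1$-norm of this trace, where $\e$ is the width of the tube. By duality, the eigenfunction is $O(m_\e)$ in the left half-space at a fixed distance from the junction. Testing the equation with the negative part, we deduce that the negative part of the trace has mass $O(\e^{N/2}m_\e)$. After division by $m_\e$ the trace therefore tends to a Dirac mass, and the size of $m_\e$ never has to be estimated.

We now describe the setting, keeping most of the notation of \cite{FT}. Let $N\geq3$, write $x=(x_1,x')\in\R\times\R^{N-1}$, and let $\Sigma$ be a nonempty open subset of the unit ball of $\R^{N-1}$. For $\e\in(0,1)$ set
$$
D^-=\{x_1<0\},\quad \mathcal C_\e=[0,1]\times\e\Sigma,\quad D^+=\{x_1>1\},\quad
\Omega^\e=D^-\cup\mathcal C_\e\cup D^+ .
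$$
With $\eone=(1,0,\dots,0)$ and $B(x,t)$ the open ball of center $x$ and radius $t$, set
$$
B_t^-=D^-\cap B(\zero,t),\quad B_t^+=D^+\cap B(\eone,t),\quad
\Gamma_t^-=D^-\cap\partial B(\zero,t),\quad \SN_-=\Gamma_1^- .
$$
The space $\D(\Omega)$ is the completion of $C^\infty_{\rm c}(\Omega)$ in the norm $\|\nabla w\|_{L^2}$, and its elements are extended by zero to $\R^N$. We fix a weight
\begin{equation}\label{eq:p}
p\in C^1(\R^N)\cap L^{N/2}(\R^N),\qquad p\geq0,
\end{equation}
and call $\sigma_p(\Omega)$ the set of those $\lambda$ for which $-\Delta w=\lambda pw$ has a nonzero weak solution in $\D(\Omega)$. We assume that
\begin{equation}\label{eq:nondeg}
\lambda_0\in\sigma_p(D^+)\setminus\sigma_p(D^-)
\qquad\text{and}\qquad
\frac{\partial u_0}{\partial x_1}(\eone)>0,
\end{equation}
where $u_0\in\D(D^+)$ is an eigenfunction for $\lambda_0$. The object of study is a family $u_\e\in\D(\Omega^\e)$, defined for small $\e$, such that
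\begin{equation}\label{eq:ue}
-\Delta u_\e=\lambda_\e pu_\e\ \text{ in }\Omega^\e,\qquad
\lambda_\e\to\lambda_0\ \text{ and }\ u_\e\to u_0\ \text{ in }\D(\R^N)\quad\text{as }\e\to0^+.
\end{equation}

\begin{remark}
In \cite{FT} the eigenvalue $\lambda_0=\lambda_{k_0}(D^+)$ is simple, and $u_\e$ is by definition a family satisfying \eqref{eq:ue}. We recall why such a family exists in that case. The orthogonal projections $\Pi_\e$ of $\D(\R^N)$ onto $\D(\Omega^\e)$ converge strongly to the projection $\Pi_0$ onto $\D(D^-\cup D^+)$, because the latter space lies in every $\D(\Omega^\e)$ and contains all weak limits of their elements as $\e\to0^+$. The operator $T$ on $\D(\R^N)$ associated with the form $\int pvw\,dx$ is compact, so $\Pi_\e T\Pi_\e\to\Pi_0T\Pi_0$ in norm. The simple eigenvalue $1/\lambda_0$ and its eigenvector $u_0$ are then limits of eigenvalues and eigenvectors of $\Pi_\e T\Pi_\e$.
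\end{remark}

For $t>0$, let $\mathcal H_t^-$ be the completion, in the norm $\|\nabla w\|_{L^2(D^-\setminus B_t^-)}$, of the restrictions to $D^-\setminus B_t^-$ of functions in $C^\infty_{\rm c}(D^-)$. We say that a family of functions converges \emph{away from the origin} if it converges
$$
\text{strongly in }\mathcal H_t^-\text{ for every }t>0
\quad\text{and}\quad
\text{in }C^2\big(\overline{B_{t_2}^-\setminus B_{t_1}^-}\big)\text{ for all }0<t_1<t_2 .
$$
It is understood that the functions belong to each of these spaces only eventually. Finally, let
$$
\Upsilon_N=\bigg(\int_{\SN_-}\theta_1^2\,d\sigma\bigg)^{\!1/2},\qquad
Y_1(\theta)=-\frac{\theta_1}{\Upsilon_N}\quad\text{for }\theta\in\SN_- .
$$

\begin{Theorem}\label{t:main}
Assume \eqref{eq:p}--\eqref{eq:ue}. For every sufficiently small $\tilde h\in(0,1)$ there exist a function $U\in C^2(\overline{D^-}\setminus\{\zero\})\cap\bigcap_{t>0}\mathcal H_t^-$, $U\not\equiv0$, and a number $\beta<0$ such that
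\begin{align*}
i)\quad&\frac{u_\e}{\sqrt{\int_{\Gamma^-_{\tilde h}}u_\e^2\,d\sigma}}\to U
\quad\text{away from the origin, as }\e\to0^+;\\[3pt]
ii)\quad& s^{N-1}U(sx)\to\beta\,\frac{x_1}{|x|^N}
\quad\text{away from the origin, as }s\to0^+;\\[3pt]
iii)\quad&\beta=-\frac1{\Upsilon_N}\bigg[\int_{\SN_-}UY_1\,d\sigma
-\frac{\lambda_0}N\int_{D^-}p(x)U(x)Y_1\big(\tfrac x{|x|}\big)
\Big(|x|\chi_{B_1^-}(x)+\frac{\chi_{D^-\setminus B_1^-}(x)}{|x|^{N-1}}\Big)dx\bigg].
\end{align*}
\end{Theorem}

This contains \cite[Theorem 1.2]{FT}, where i) is stated along subsequences and under further hypotheses. There $\Sigma$ is smooth, $p$ is bounded, $x\cdot\nabla p$ and $\partial p/\partial x_1$ lie in $L^{N/2}$, and $p$ vanishes in $B_3^+$ and in the right half of the tube. Felli and Terracini expected the last hypothesis to be unnecessary, and Theorem \ref{t:main} confirms this. We do not recover the size of the normalization computed in \cite{AFT}.

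The same argument strengthens \cite[Corollary 1.3]{FT}, which gives $u_\e>0$ on each small half-sphere $\Gamma_r^-$ for $\e$ below a threshold depending on $r$.

\begin{Corollary}\label{c:cor}
Assume \eqref{eq:p}--\eqref{eq:ue}. There exist $r>0$ and $\e_0>0$ such that $u_\e>0$ in $B_r^-\cup\mathcal C_\e\cup B_r^+$ for all $\e\in(0,\e_0)$.
\end{Corollary}

The individual tools have precedents. Solutions defined by duality go back to Littman, Stampacchia and Weinberger \cite{LSW}. For Schr\"odinger operators with measures on the boundary, including Dirac masses, they are studied by Ponce and Wilmet \cite{PW1,PW2}, and a similar duality argument identifies a limit of Neumann eigenfunctions in \cite{fins}. Absorbing the potential on a set of small measure is the mechanism of the maximum principle in small domains, see \cite{BN}. Positivity of $u_\e$ on a half-annulus around the right junction is also the first step of \cite[Lemma 2.1]{FT}. A truncated negative part is used as a test function in \cite[Lemma 6.7]{FT}, to find the sign of $\beta$ once the asymptotics are known. The new step is Lemma \ref{l:key}, which compares such a truncation with $m_\e$ and thereby yields the asymptotics themselves. No result of these papers is used in the proofs, which rely only on textbook linear elliptic theory.

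Section \ref{sec:half} proves a stability property of the Dirichlet problem in a half-space. Section \ref{sec:trace} contains the estimate on the trace of $u_\e$. In Section \ref{sec:limit} the stability property is applied twice, once for i) and once for ii), and the proofs are completed.

\section{The Dirichlet problem in the left half-space}\label{sec:half}

Let $2^*=\frac{2N}{N-2}$, let $q=\frac{2N}{N+2}$ be its conjugate exponent, and let $S=S(N)$ be such that $\|w\|_{L^{2^*}}^2\leq S\|\nabla w\|_{L^2}^2$ for all $w\in\D(\R^N)$. We write $\partial_1=\partial/\partial x_1$. For $t>0$ we fix $\eta_t\in C^\infty(\R^N)$ with $\eta_t=0$ in $B(\zero,t)$ and $\eta_t=1$ outside $B(\zero,2t)$.

We shall use the following standard estimate. Let $D$ be $D^-$ or $D^+$, let $O'\Subset O$ be bounded open subsets of $\R^N$, and let $V\in C^1(\R^N)$. If $w\in H^1(O\cap D)$ solves $-\Delta w=Vw$ in $O\cap D$ and has zero trace on $O\cap\partial D$, then
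\begin{equation}\label{eq:reg}
\|w\|_{C^{2,1/2}(\overline{O'\cap D})}\leq C\|w\|_{L^{2^*}(O\cap D)},
\end{equation}
where $C$ depends only on $N$, $O$, $O'$ and a bound for $\|V\|_{C^1(\overline O)}$. After an odd reflection of $w$, this is the interior estimate for an equation with a Lipschitz potential; see \cite[Chapters 6, 8 and 9]{GT}.

We call $V\in C^1(\R^N)\cap L^{N/2}(\R^N)$ \emph{nonresonant} if $-\Delta z=Vz$ has no nonzero solution in $\D(D^-)$. Multiplication by $V$ is compact from $\D(D^-)$ to $L^q(D^-)$, by Rellich's theorem and approximation of $V$ in $L^{N/2}$. By the Fredholm alternative, if $V$ is nonresonant then $-\Delta-V$ is an isomorphism of $\D(D^-)$ onto its dual. Its inverse restricts to a bounded operator
$$
G_V:L^q(D^-)\to\D(D^-).
$$
If $f\in C^\infty_{\rm c}(D^-)$, then $G_Vf\in C^2(\overline{D^-})$ by \eqref{eq:reg} and interior regularity.

\begin{Definition}
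Let $V$ be nonresonant, and let $\mu$ be a compactly supported signed measure on $\partial D^-$ with finite total variation $\|\mu\|$. A \emph{$(V,\mu)$-solution} is a function $v\in C^2(D^-)$ such that
\begin{align}
\label{eq:sol1}&-\Delta v=Vv\ \text{ in }D^-,\qquad \eta_tv\in\D(D^-)\ \text{ whenever }\supp\mu\subset B(\zero,t),\\
\label{eq:sol2}&\int_{D^-}vf\,dx=-\int_{\partial D^-}\partial_1(G_Vf)\,d\mu\qquad\text{for all }f\in C^\infty_{\rm c}(D^-).
\end{align}
A $(V,\delta_\zero)$-solution is called the \emph{Poisson kernel} of $V$.
\end{Definition}

Identity \eqref{eq:sol2} determines $v$ uniquely. For example, if $V=0$ then $G_Vf$ is the Newtonian potential of the odd extension of $f$. Differentiating it at $\zero$, we find the classical kernel
\begin{equation}\label{eq:K}
K(x)=-\frac2{\omega_{N-1}}\,\frac{x_1}{|x|^N},
\end{equation}
where $\omega_{N-1}$ is the area of the unit sphere of $\R^N$.

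\begin{Lemma}\label{l:dual}
Let $t\in(0,1)$ and let $v$ be a $(V,\mu)$-solution with $\supp\mu\subset B(\zero,t/2)$. Then
$$
\|v\|_{L^{2^*}(D^-\setminus B_t^-)}\leq C\|\mu\|,
$$
where $C$ depends only on $N$, $t$ and bounds for $\|G_V\|$ and $\|V\|_{C^1(\overline{B(\zero,1)})}$.
\end{Lemma}
\begin{pf}
Let $f\in C^\infty_{\rm c}(D^-\setminus\overline{B_t^-})$ and $z=G_Vf$. Since $-\Delta z=Vz$ in $B_t^-$, estimate \eqref{eq:reg} gives
$$
\sup_{B_{t/2}^-}|\nabla z|\leq C\|z\|_{L^{2^*}}\leq C\|f\|_{L^q}.
$$
Hence $|\int vf\,dx|\leq C\|\mu\|\,\|f\|_{L^q}$ by \eqref{eq:sol2}. Such functions $f$ are dense in $L^q(D^-\setminus B_t^-)$, and the lemma follows.
\end{pf}

The next proposition says that solutions whose data concentrate to a Dirac mass converge to the Poisson kernel. The potentials are required to converge only locally, so that the result also applies to dilations.

\begin{Proposition}\label{p:stab}
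Let $V_n$ and $V$ be nonresonant, and let $v_n$ be a $(V_n,\mu_n)$-solution. Assume that
\begin{gather}
\label{eq:Vn}V_n\to V\ \text{ in }C^1_{\rm loc}(\R^N),\qquad \sup_n\big(\|V_n\|_{L^{N/2}}+\|G_{V_n}\|\big)<\infty,\\
\label{eq:mun}\|\mu_n\|\leq1,\qquad \mu_n(\partial D^-)\to1,\qquad \supp\mu_n\subset B(\zero,\rho_n)\ \text{ with }\rho_n\to0.
\end{gather}
Then the Poisson kernel of $V$ exists, and $v_n$ converges to it away from the origin.
\end{Proposition}
\begin{pf}
We first note that
\begin{equation}\label{eq:res}
f_n\to f\ \text{ in }L^q(D^-)\quad\Longrightarrow\quad G_{V_n}f_n\to G_Vf\ \text{ in }\D(D^-).
\end{equation}
Indeed, with $z=G_Vf$ we have $G_{V_n}f_n-z=G_{V_n}\big(f_n-f+(V_n-V)z\big)$, and
$$
\|(V_n-V)z\|_{L^q}\leq\|V_n-V\|_{L^{N/2}(B_R^-)}\|z\|_{L^{2^*}}+C\|z\|_{L^{2^*}(D^-\setminus B_R^-)}.
$$
Letting $n\to\infty$ and then $R\to\infty$ proves \eqref{eq:res}.

By Lemma \ref{l:dual} and \eqref{eq:reg}, the sequence $v_n$ is eventually bounded in $C^{2,1/2}$ on each closed half-annulus centered at $\zero$. So every subsequence has a further subsequence, still written $v_n$, which converges in $C^2$ on all these half-annuli. The limit $v\in C^2(\overline{D^-}\setminus\{\zero\})$ solves $-\Delta v=Vv$.

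Fix $t>0$. For large $n$, \eqref{eq:sol1} gives
$$
\eta_tv_n=G_{V_n}f_n,\qquad f_n=-2\nabla\eta_t\cdot\nabla v_n-v_n\Delta\eta_t .
$$
The functions $f_n$ are supported in $\overline{B_{2t}^-\setminus B_t^-}$ and converge uniformly. By \eqref{eq:res}, $\eta_tv_n$ converges in $\D(D^-)$, and its limit must be $\eta_tv$. Thus $\eta_tv\in\D(D^-)$ and $v_n\to v$ strongly in $\mathcal H_{2t}^-$.

Now let $f\in C^\infty_{\rm c}(D^-)$. By \eqref{eq:res}, \eqref{eq:reg} and the Arzel\`a--Ascoli theorem, $G_{V_n}f\to G_Vf$ in $C^1(\overline{B_\rho^-})$ for some $\rho>0$. Using \eqref{eq:mun}, we obtain
$$
\int_{D^-}vf\,dx=-\lim_{n\to\infty}\int_{\partial D^-}\partial_1(G_{V_n}f)\,d\mu_n=-\partial_1(G_Vf)(\zero).
$$
Hence $v$ is the Poisson kernel of $V$. Since this kernel is unique, the whole sequence converges.
\end{pf}

\section{The trace of $u_\e$ at the left junction}\label{sec:trace}

Set $V_\e=\lambda_\e p$ and $V_0=\lambda_0p$. By \eqref{eq:nondeg}, $V_0$ is nonresonant. Since $V_\e\to V_0$ in $L^{N/2}$, the operators $-\Delta-V_\e$ from $\D(D^-)$ to its dual converge in norm to the isomorphism $-\Delta-V_0$. Therefore
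\begin{equation}\label{eq:unif}
\text{for small $\e$, $V_\e$ is nonresonant and $\|G_{V_\e}\|\leq C$}.
\end{equation}
From now on $C$ denotes constants independent of $\e$. We also need the trace inequality
\begin{equation}\label{eq:trace}
\int_{\{|x'|<\e\}}|w(0,x')|\,dx'\leq C\e^{N/2}\|\nabla w\|_{L^2(\R^N)}\qquad\text{for all }w\in\D(\R^N),
\end{equation}
which follows by scaling from the case $\e=1$. The trace of $u_\e$ on $\partial D^-$ vanishes outside $\{0\}\times\e\Sigma$, and we define
$$
\mu_\e=u_\e(0,x')\,dx',\qquad m_\e=\|\mu_\e\|=\int_{\e\Sigma}|u_\e(0,x')|\,dx'.
$$

\begin{Lemma}\label{l:green}
For small $\e$, the restriction of $u_\e$ to $D^-$ is a $(V_\e,\mu_\e)$-solution.
\end{Lemma}
\begin{pf}
By interior regularity $u_\e\in C^2(\Omega^\e)$. If $\supp\mu_\e\subset B(\zero,t)$, then $\eta_tu_\e\in\D(\R^N)$ has zero trace on $\partial D^-$. This proves \eqref{eq:sol1}.

Let $f\in C^\infty_{\rm c}(D^-)$ and $z=G_{V_\e}f$. For $\varphi\in C^\infty_{\rm c}(\Omega^\e)$, integration by parts gives
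$$
\int_{D^-}\big(\nabla z\cdot\nabla\varphi-V_\e z\varphi\big)\,dx
=\int_{D^-}f\varphi\,dx+\int_{\e\Sigma}\partial_1z(0,x')\,\varphi(0,x')\,dx'.
$$
By density and \eqref{eq:trace} we may take $\varphi=u_\e$. The left-hand side then vanishes, because $z\in\D(D^-)\subset\D(\Omega^\e)$ is a test function for the equation in \eqref{eq:ue}. This is \eqref{eq:sol2}.
\end{pf}

The following observation lets us transfer positivity from a limit to nearby functions.

\begin{remark}\label{r:pos}
Let $d(x)$ be the distance from $x$ to $\partial D^\pm$, and let $A=\overline{B_{2r}^\pm\setminus B_{r/2}^\pm}$. If $w\in C^1(A)$ vanishes on $A\cap\partial D^\pm$, then
$$
|w|\leq C_r\|w\|_{C^1(A)}\,d\qquad\text{in }B_{2r}^\pm\setminus B_r^\pm .
$$
This is trivial where $d\geq r/2$, and elsewhere it follows by integrating $\partial_1w$ from $\partial D^\pm$. Consequently, if such functions $w_n$ converge in $C^1(A)$ to a function $w$ with $w\geq cd$ in $B_{2r}^\pm\setminus B_r^\pm$ for some $c>0$, then $w_n\geq cd/2$ there for large $n$.
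\end{remark}

Let $\mathcal N_{r,\e}=B_r^-\cup\mathcal C_\e\cup B_r^+$. Fix $r\in(0,1)$ so small that
\begin{equation}\label{eq:r}
\partial_1u_0>0\ \text{ in }\overline{B_{2r}^+}\qquad\text{and}\qquad
S\|V_0\|_{L^{N/2}(B_r^-\cup B_r^+)}\leq\tfrac14 .
\end{equation}
The first condition gives $u_0\geq c(x_1-1)$ in $B_{2r}^+$ for some $c>0$. By \eqref{eq:ue}, \eqref{eq:reg} and compactness, $u_\e\to u_0$ in $C^1(\overline{B_{2r}^+\setminus B_{r/2}^+})$. So Remark \ref{r:pos} shows that, for small $\e$,
\begin{equation}\label{eq:posright}
u_\e>0\quad\text{in }B_{2r}^+\setminus B_r^+ .
\end{equation}
Since the measure of $\mathcal C_\e$ tends to zero, the second condition gives $S\|V_\e\|_{L^{N/2}(\mathcal N_{r,\e})}\leq\frac12$ for small $\e$. By the H\"older and Sobolev inequalities,
\begin{equation}\label{eq:small}
\int_{\mathcal N_{r,\e}}V_\e w^2\,dx\leq\frac12\int_{\R^N}|\nabla w|^2\,dx\qquad\text{for all }w\in\D(\R^N).
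\end{equation}
We can now prove the main estimate. We write $u_\e^-=\max\{-u_\e,0\}$.

\begin{Lemma}\label{l:key}
For small $\e$ we have $m_\e>0$ and
$$
\int_{\e\Sigma}u_\e^-(0,x')\,dx'\leq C\e^{N/2}m_\e .
$$
\end{Lemma}
\begin{pf}
Let $w_\e=u_\e^-$ in $D^-\cup\mathcal C_\e\cup B_r^+$ and $w_\e=0$ elsewhere. By \eqref{eq:posright}, $w_\e$ is the product of $u_\e^-$ with the cut-off function equal to $1$ in $D^-\cup\mathcal C_\e$ and to $1-\eta_r(x-\eone)$ in $D^+$. This cut-off is smooth in $\Omega^\e$ when $\e<r$, so $w_\e\in\D(\Omega^\e)$. We test the equation of $u_\e$ with $w_\e$, and use \eqref{eq:small} on $\mathcal N_{r,\e}$ and H\"older's inequality on $D^-\setminus B_r^-$:
$$
\int_{\R^N}|\nabla w_\e|^2\,dx=\int_{\R^N}V_\e w_\e^2\,dx
\leq\frac12\int_{\R^N}|\nabla w_\e|^2\,dx+\|V_\e\|_{L^{N/2}}\|u_\e\|^2_{L^{2^*}(D^-\setminus B_r^-)}.
$$
By Lemmas \ref{l:green} and \ref{l:dual} and by \eqref{eq:unif}, the last term is at most $Cm_\e^2$. Hence
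\begin{equation}\label{eq:energy}
\|\nabla w_\e\|_{L^2(\R^N)}\leq Cm_\e,
\end{equation}
and the stated inequality follows from \eqref{eq:trace} applied to $w_\e$.

Suppose that $m_\e=0$. Then $u_\e=0$ in $D^-$ by \eqref{eq:sol2}, and $w_\e=0$ by \eqref{eq:energy}. Together with \eqref{eq:posright}, this shows that $u_\e$ is nonnegative, hence superharmonic, in the connected open set $\mathcal N_{2r,\e}$. It vanishes in $B_{2r}^-$ and is positive in $B_{2r}^+\setminus B_r^+$, which contradicts the strong maximum principle.
\end{pf}

\section{The limit profile and its singularity}\label{sec:limit}

Both limits in Theorem \ref{t:main} are now instances of Proposition \ref{p:stab}.

\begin{Proposition}\label{p:limits}
The Poisson kernel $P$ of $V_0$ exists. With $K$ as in \eqref{eq:K}, the following limits hold away from the origin:
$$
\frac{u_\e}{m_\e}\to P\quad\text{as }\e\to0^+,\qquad\qquad
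s^{N-1}P(s\,\cdot)\to K\quad\text{as }s\to0^+ .
$$
\end{Proposition}
\begin{pf}
By Lemma \ref{l:green}, $u_\e/m_\e$ is a $(V_\e,\mu_\e/m_\e)$-solution. The measure $\mu_\e/m_\e$ has total variation $1$ and support in $B(\zero,2\e)$, and Lemma \ref{l:key} gives
$$
\frac{\mu_\e(\partial D^-)}{m_\e}=1-\frac2{m_\e}\int_{\e\Sigma}u_\e^-(0,x')\,dx'\to1 .
$$
In view of \eqref{eq:unif}, Proposition \ref{p:stab} applies along every sequence $\e_n\to0^+$. It gives the existence of $P$ and the first limit.

For $s>0$ let $V^s(x)=s^2V_0(sx)$ and $P^s(x)=s^{N-1}P(sx)$. A change of variables shows that $V^s$ is nonresonant and that
$$
(G_{V^s}f)(x)=(G_{V_0}f_s)(sx),\qquad\text{where }f_s(y)=s^{-2}f(y/s).
$$
Since $\|f_s\|_{L^q}=s^{(N-2)/2}\|f\|_{L^q}$ and $\|\nabla(z(s\,\cdot))\|_{L^2}=s^{-(N-2)/2}\|\nabla z\|_{L^2}$, we have $\|G_{V^s}\|=\|G_{V_0}\|$. Moreover $\|V^s\|_{L^{N/2}}=\|V_0\|_{L^{N/2}}$, and $V^s\to0$ in $C^1_{\rm loc}(\R^N)$ as $s\to0^+$. The function $P^s$ satisfies \eqref{eq:sol1} for the pair $(V^s,\delta_\zero)$, and for $f\in C^\infty_{\rm c}(D^-)$
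$$
\int_{D^-}P^sf\,dx=s\int_{D^-}Pf_s\,dy=-s\,\partial_1(G_{V_0}f_s)(\zero)=-\partial_1(G_{V^s}f)(\zero).
$$
So $P^s$ is a $(V^s,\delta_\zero)$-solution. Proposition \ref{p:stab}, with $V=0$ and $\mu_n=\delta_\zero$, gives the second limit along every sequence $s_n\to0^+$.
\end{pf}

It remains to change the normalization and to integrate by parts.

\medskip
\begin{pfn}{Theorem \ref{t:main}}
By the second limit in Proposition \ref{p:limits}, the number $\kappa=\|P\|_{L^2(\Gamma_{\tilde h}^-)}$ is positive for every sufficiently small $\tilde h$. By the first limit, $\|u_\e\|_{L^2(\Gamma_{\tilde h}^-)}/m_\e\to\kappa$. Hence i) and ii) hold with
$$
U=\frac P\kappa,\qquad \beta=-\frac2{\kappa\,\omega_{N-1}}<0 .
$$

To prove iii), let $\psi(x)=Y_1(x/|x|)\min\{|x|,|x|^{1-N}\}$ and $\nu=x/|x|$. The function $\psi$ belongs to $\D(D^-)$ and is harmonic in $D^-\setminus\Gamma_1^-$. On $\Gamma_1^-$ its derivative $\partial_\nu\psi$ equals $Y_1$ from inside and $(1-N)Y_1$ from outside. For $s\in(0,1)$ we integrate $\nabla U\cdot\nabla\psi$ by parts over $D^-\setminus B_s^-$ in the two possible ways, and get
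$$
\lambda_0\int_{D^-\setminus B_s^-}pU\psi\,dx-\int_{\Gamma_s^-}\psi\,\partial_\nu U\,d\sigma
=N\int_{\SN_-}UY_1\,d\sigma-\int_{\Gamma_s^-}U\,\partial_\nu\psi\,d\sigma .
$$
There are no terms at infinity, because $U$ and $\psi$ are limits in $\mathcal H_s^-$ of functions with bounded support. Writing $U^s(x)=s^{N-1}U(sx)$, we obtain
$$
N\int_{\SN_-}UY_1\,d\sigma-\lambda_0\int_{D^-\setminus B_s^-}pU\psi\,dx
=\int_{\SN_-}\big(U^s-\partial_\nu U^s\big)Y_1\,d\sigma .
$$
By ii), the right-hand side tends to $N\beta\int_{\SN_-}\theta_1Y_1\,d\sigma=-N\beta\Upsilon_N$ as $s\to0^+$. Also by ii), $U(x)=O(|x|^{1-N})$ near $\zero$, so $pU\psi\in L^1(D^-)$. Letting $s\to0^+$ gives iii).
\end{pfn}

\begin{pfn}{Corollary \ref{c:cor}}
We have $K\geq c|x_1|$ in $B_2^-\setminus B_1^-$ for some $c>0$. By Remark \ref{r:pos} and the second limit in Proposition \ref{p:limits}, for every small $r$ there is $c_r>0$ such that $P\geq c_r|x_1|$ in $B_{2r}^-\setminus B_r^-$. Fix such an $r$ which also satisfies \eqref{eq:r}. By the first limit and Remark \ref{r:pos}, $u_\e>0$ in $B_{2r}^-\setminus B_r^-$ for small $\e$. By \eqref{eq:posright}, $u_\e>0$ in $B_{2r}^+\setminus B_r^+$ as well.

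Cutting off in these two half-annuli, we see that $w=u_\e^-\chi_{\mathcal N_{r,\e}}$ belongs to $\D(\Omega^\e)$. Testing the equation with $w$ and using \eqref{eq:small} gives $\|\nabla w\|_{L^2}^2\leq\frac12\|\nabla w\|_{L^2}^2$, so $w=0$. Thus $u_\e$ is nonnegative, superharmonic and not identically zero in the connected open set $\mathcal N_{2r,\e}$. By the strong maximum principle it is positive there.
\end{pfn}

\end{document}
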